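\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=1.08in,vmargin=1.00in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{numericallemma}[theorem]{Numerical Lemma}
\newcommand{\R}{\mathbb R}
\allowdisplaybreaks[1]

\title[The fixed-entropy hexagon inequality]{The regular hexagon minimizes the
  quantization error among planar partitions at fixed entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
  Let $1\le p\le6$.
  Every quantizer $Q$ of a convex polygon of unit area with at most six sides
  satisfies $e^{pH(Q)/2}D_p(Q)\ge c_p$.
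  Here $H$ is the entropy, $D_p$ is the mean $p$th power error and $c_p$ is the $p$th
  moment of the regular hexagon of unit area.
  Nearly optimal quantizers consist mostly of nearly congruent regular hexagons.
  This proves Gersho's conjecture \cite{Gersho} for entropy-constrained quantization
  in the plane for these exponents, and the conjecture of Bouchitt\'e, Jimenez and
  Mahadevan \cite{BJM}.
  The inequality fails for $p\ge56$ and for small $p>0$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded measurable set of area $|\Omega|>0$.
A \emph{quantizer} $Q=(E_i,z_i)_{i\in I}$ of $\Omega$ is a finite or countable
partition of $\Omega$, up to a null set, into measurable cells $E_i$ of positive area,
together with points $z_i\in\R^2$.
Its error of order $p>0$ and its entropy are
\begin{equation}
  \label{def}
  D_p(Q)=\frac1{|\Omega|}\sum_{i\in I}\int_{E_i}|x-z_i|^p\,dx,\qquad
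  H(Q)=-\sum_{i\in I}\frac{|E_i|}{|\Omega|}\log\frac{|E_i|}{|\Omega|}.
\end{equation}
Let $R_6$ be a regular hexagon centered at $0$, and put
\[
  b_p=\inf\big\{e^{pH(Q)/2}D_p(Q):Q\text{ is a quantizer of }[0,1]^2\big\},\qquad
  c_p=|R_6|^{-1-p/2}\int_{R_6}|x|^p\,dx .
\]
Filling the square with $N^2$ scaled copies of $Q$ adds $2\log N$ to the entropy and
preserves $e^{pH/2}D_p$.
Hence the least error at entropy at most $h$ is asymptotic to $b_pe^{-ph/2}$ as
$h\to\infty$, and $b_p$ is Zador's constant \cite{Zador}.
Gersho \cite{Gersho} conjectured in 1979 that the cells of asymptotically optimal
quantizers of a uniform density are congruent to a single polytope.
The conjecture has two forms, according as the number of cells or the entropy is
prescribed; see the survey of Gray and Neuhoff \cite{GN}.
In the plane the predicted cell is $R_6$, and the second form asserts that $b_p=c_p$.

\begin{theorem}
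  \label{main}
  Let $1\le p\le6$, and let $\Omega$ be a convex polygon with at most six sides.
  Every quantizer $Q$ of $\Omega$ satisfies
  \begin{equation}
    \label{mainineq}
    e^{pH(Q)/2}D_p(Q)\ge c_p|\Omega|^{p/2}.
  \end{equation}
  Equality occurs exactly when $\Omega$ is a regular hexagon and $Q$ has one cell,
  whose point is the center of $\Omega$.
\end{theorem}

In terms of the geometric mean of the cell areas, \eqref{mainineq} reads
\begin{equation}
  \label{mean}
  D_p(Q)\ge c_p\,m(Q)^{p/2},\qquad
  m(Q)=|\Omega|e^{-H(Q)}
  =\exp\Big(\frac1{|\Omega|}\sum_{i\in I}|E_i|\log|E_i|\Big).
\end{equation}
Theorem~\ref{shape} gives the geometric half of the conjecture: near equality forces
the cells, apart from a set of small area, to be close to regular hexagons of area
$m(Q)$.

\begin{corollary}
  \label{cor}
  Let $1\le p\le6$.
  Then $b_p=c_p$.
  Moreover, for $\Omega$ as in Theorem~\ref{main}, $0\le\alpha<1$ and $\delta>0$,
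  \begin{equation}
    \label{location}
    \inf_Q\sum_{i\in I}\Big(\int_{E_i}|x-z_i|^p\,dx+\delta|E_i|^\alpha\Big)
    \ge|\Omega|\min_{m>0}\big(c_pm^{p/2}+\delta m^{\alpha-1}\big),
  \end{equation}
  and the ratio of the two sides tends to $1$ as $\delta\to0$.
\end{corollary}

Gish and Pierce \cite{GP} showed that equal intervals are asymptotically optimal on the
line at fixed entropy.
In the plane, Zador's comparison of each cell with a disk and the example of the
honeycomb give
\[
  \frac{2}{(p+2)\pi^{p/2}}\le b_p\le c_p,\qquad\text{in particular}\qquad
  \frac1{2\pi}\le b_2\le\frac5{18\sqrt3}.
\]
The constant $b_2$ also governs nonuniform densities.
Let $\varphi$ be a probability density on $\R^2$ with finite differential entropy, for
which the partition into unit squares has finite entropy.
Let $\delta_\varphi(h)$ be the infimum of the mean squared error at entropy at most
$h$, both computed with $\varphi\,dx$.
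Gray, Linder and Li \cite{GLL} proved that
$e^h\delta_\varphi(h)\to b_2\exp(-\int\varphi\log\varphi)$.
Corollary~\ref{cor} therefore gives
\[
  \lim_{h\to\infty}e^{h}\,\delta_\varphi(h)
  =\frac5{18\sqrt3}\exp\Big(-\int_{\R^2}\varphi\log\varphi\,dx\Big).
\]

The form of the conjecture with a prescribed number of cells is classical in the plane.
L.~Fejes T\'oth's theorem on sums of moments \cite{FT} gives, for $\Omega$ as in
Theorem~\ref{main} and every $p>0$,
\[
  k^{p/2}D_p(Q)\ge c_p|\Omega|^{p/2}\qquad\text{if $Q$ has $k$ cells}.
\]
Newman \cite{Newman} and Gruber \cite{Gruber} gave other proofs, the former for $p=2$.
Since $e^{H(Q)}\le k$, inequality \eqref{mainineq} is stronger.
Unlike Fejes T\'oth's inequality, it needs a restriction on the exponent.
Theorem~\ref{counter} gives
\[
  b_p<c_p\qquad\text{for $p\ge56$ and for all sufficiently small $p>0$}.
\]
We do not decide the remaining exponents.

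Bouchitt\'e, Jimenez and Mahadevan \cite{BJM} studied location problems in which the
number of cells is replaced by $\sum_i|E_i|^\alpha$.
They conjectured that for $p=2$ the honeycomb is asymptotically optimal for every
$0<\alpha<1$.
Bourne, Peletier and Theil \cite{BPT} proved this for $\alpha=1/2$, a case arising from
block copolymers.
Bourne and Cristoferi \cite{BC} reached $\alpha\le0.583$, and theirs is the closest
earlier result known to us.
Both proofs bound the energy of an $n$-gon of area $m$ below by a linear function of
$m$ and $n-6$.
Such a bound fails for small cells with fewer than six sides.
These proofs therefore need a lower bound on the cell areas of a minimizer, which limits
$\alpha$.
Corollary~\ref{cor} covers all $\alpha\in[0,1)$, and Theorem~\ref{main} is the limiting
case $\alpha\to1$.

\medskip
\noindent\textit{Main ideas of the proof.}
One step resembles the sector method by which Luo and Xie \cite{LX} showed that the regular
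polygon maximizes the first positive Steklov eigenvalue at fixed area.
They cut a convex competitor into triangles with a common apex and carry the extremal
function of the regular polygon to each triangle by a linear map.
The resulting inequality on one triangle has error terms linear in its area and its
angle, and these sums are known.

In our problem the cells need not be convex, and their areas are free.
With the weights $w_i=\kappa\log(m(Q)/|E_i|)$ of Chou, Lookabaugh and Gray \cite{CLG},
\[
  |\Omega|D_p(Q)\ge\int_\Omega\inf_{i\in I}\big(|x-z_i|^p+w_i\big)\,dx .
\]
Each sublevel set of the integrand is a union of disks of unequal radii.
We use a separate convex partition at each level, namely the power diagram of these
disks, and cut its cells into triangles.
The object that we transplant is the part of a regular sector over which the side lies
inside the disk.
If $S$ is a triangle with angle $2\phi$ at the center of a disk $B$ of radius $\rho$,
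Lemma~\ref{transplant} gives
\[
  |S\cap B|\le\theta|S|+\rho^2\big(\phi-\arctan(\theta\tan\phi)\big)
  \qquad(0<\theta<1).
\]
The last term is concave in $\phi$.
The areas add up to $|\Omega|$, the angles in each cell add up to $2\pi$, and the mean
number of sides is at most six.
Section~\ref{sec:disks} deduces a bound for the area of the union with one term for
each radius.

The second step is to integrate only over the levels that occur in the honeycomb.
A small cell has a large weight and contributes no disk at those levels.
It never enters the count of sides, so no bound on the cell areas is required.
Section~\ref{sec:levels} thus reduces \eqref{mainineq} to an inequality in the single
variable $w_i$.
Appendix~\ref{app} contains the elementary estimates, all of which can be checked by
hand.

\section{The regular hexagon and perturbations of the honeycomb}
\label{sec:hexagon}

Periodic quantizers give upper bounds for $b_p$.
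For large $p$ a perturbation with three cell sizes improves on the honeycomb, and for
small $p$ a packing by disks does.

\begin{theorem}[Large and small exponents]
  \label{counter}
  One has $b_p<c_p$ for $p\ge56$ and for all sufficiently small $p>0$.
\end{theorem}

\begin{lemma}
  \label{periodic}
  Let $Q$ be a finite quantizer of a bounded fundamental domain of a lattice in
  $\R^2$.
  Then $b_p\le D_p(Q)\,m(Q)^{-p/2}$.
  In particular, $b_p\le c_p$ for every $p>0$.
\end{lemma}

From now on $R_6$ has inradius one and area $A=2\sqrt3$.
Parametrize half of a side by $(1,s)$, $0\le s\le1/\sqrt3$, and put
\begin{equation}
  \label{constants}
  \begin{gathered}
    t(s)=(1+s^2)^{p/2},\qquad \bar t=(4/3)^{p/2},\qquad
    h=\sqrt3\int_0^{1/\sqrt3}t(s)\,ds, \\
    a=\frac2p,\qquad q=1+a,\qquad \kappa=\frac hq .
  \end{gathered}
\end{equation}
Integration over the twelve half-sectors gives
\begin{equation}
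  \label{M}
  M:=\frac1A\int_{R_6}|x|^p\,dx=\frac{2h}{p+2}=h-\kappa,\qquad c_p=MA^{-p/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{periodic}]
  In a square of integer side $L$, place a copy of $Q$ in each lattice translate of the
  fundamental domain that the square contains.
  The unit grid cuts the remainder into $O(L)$ cells, to which we assign the centers of
  the grid squares.
  Each of these cells $E$ contributes at most $1$ to $\sum_i\int_{E_i}|x-z_i|^p\,dx$ and
  has $\big||E|\log|E|\big|\le1$.
  By \eqref{def} and \eqref{mean}, the error and the mean area of this quantizer tend to
  $D_p(Q)$ and $m(Q)$ as $L\to\infty$.
  The product $D_p\,m^{-p/2}$ is invariant under dilations.
  For the last assertion take the single cell $R_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
  \emph{The range $p\ge56$.}
  Color the honeycomb periodically by $\omega_i\in\{-1,0,1\}$, so that each cell has
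  three neighbors of each of the other two colors.
  Let $\psi$ be even and continuous, with compact support in $(-1/\sqrt3,1/\sqrt3)$, and
  put
  \[
    I_1=\int\psi\,ds,\qquad I_2=\int(1+s^2)^{p/2-1}\psi^2\,ds .
  \]
  Keep the centers fixed.
  Displace the common side of cells $i$ and $j$ normally toward cell $j$ by
  $\varepsilon(\omega_i-\omega_j)\psi(s)$, where $s$ is arclength from its midpoint.
  For small $\varepsilon$, one cell of each color gives a quantizer $Q_\varepsilon$ of a
  fundamental domain of area $3A$.
  Its cells have areas $A+9\varepsilon\omega_iI_1$.

  Moving a point at distance $\xi$ from a side to the farther center costs
  \[
    \big((1+\xi)^2+s^2\big)^{p/2}-\big((1-\xi)^2+s^2\big)^{p/2}
    =2p\,\xi\,(1+s^2)^{p/2-1}+O(\xi^3).
  \]
  The sum of $(\omega_i-\omega_j)^2$ over the nine sides in a period is $18$.
  Hence
  \[
    D_p(Q_\varepsilon)=M+\frac{6pI_2}{A}\varepsilon^2+O(\varepsilon^3),\qquad
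    \log m(Q_\varepsilon)=\log A+\frac{27I_1^2}{A^2}\varepsilon^2+O(\varepsilon^3),
  \]
  and
  \[
    \log\frac{D_p(Q_\varepsilon)}{c_p\,m(Q_\varepsilon)^{p/2}}
    =\frac{6p}{AM}\Big(I_2-\frac{9M}{4A}I_1^2\Big)\varepsilon^2+O(\varepsilon^3).
  \]
  Let $\psi$ approach $(1+s^2)^{1-p/2}$ in $L^2(-1/\sqrt3,1/\sqrt3)$.
  Then $I_1$ and $I_2$ tend to the integral $I_0$ of this function.
  By Lemma~\ref{periodic} and \eqref{M}, it suffices to show that
  $hI_0>4\sqrt3(p+2)/9$.
  For $p\ge6$,
  \[
    I_0\ge\int_\R\Big(1-\frac p2s^2\Big)_+ds=\frac43\sqrt{\frac2p},\qquad
    h\ge3\int_0^{1/\sqrt3}s\,t(s)\,ds=\frac{3\big((4/3)^{1+p/2}-1\big)}{p+2}.
  \]
  The required inequality thus follows from $(4/3)^{1+p/2}-1>(p+2)^2\sqrt{p/54}$.
  At $p=56$ the left side exceeds $4000$ and the right side is less than $3500$.
  For $p\ge56$ the logarithmic derivative of the left side exceeds $0.14$, and that of
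  the right side is less than $0.05$.

  \medskip\noindent\emph{Small $p$.}
  Put $\ell(E)=|E|^{-1}\int_E\log|x|\,dx-\frac12\log|E|$, which is invariant under
  dilations.
  Let $\ell_0$ be its value on a centered disk.
  Since $\log|x|$ increases strictly with $|x|$,
  \[
    \lim_{p\to0}p^{-1}\log c_p=\ell(R_6)>\ell_0 .
  \]
  By Vitali's theorem, finitely many disjoint disks cover the unit square up to a set of
  arbitrarily small area $\eta>0$.
  Let $Q$ consist of these disks with their centers, and of the remainder with the
  center of the square.
  Then
  \[
    \lim_{p\to0}p^{-1}\log\big(e^{pH(Q)/2}D_p(Q)\big)
    =\sum_i\int_{E_i}\log|x-z_i|\,dx+\frac{H(Q)}2
    \le(1-\eta)\ell_0+\frac\eta2\log\frac1\eta .
  \]
  The right side is less than $\ell(R_6)$ for small $\eta$.
\end{proof}

\section{Power cells and transplantation}
\label{sec:disks}

We bound the area covered by disks of arbitrary radii.
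The bound is attained by the disk of radius $\sqrt{1+s^2}$ concentric with $R_6$.

For $0\le s<1/\sqrt3$ and $\rho>0$ put
\begin{equation}
  \label{F}
  \begin{gathered}
    \beta(s)=6\arctan s-\sqrt3\,\pi s,\qquad F(s,0)=0, \\
    F(s,\rho)=(\pi-6\arctan s)\rho^2+\frac{\beta(s)}{1+s^2}\,(\rho^2-1-s^2)^2 .
  \end{gathered}
\end{equation}
The strictly concave function $\beta$ vanishes at $0$ and $1/\sqrt3$.
Thus $\beta>0$ between these points, and $F(s,\rho)>0$ for $\rho>0$.

\begin{theorem}[Unions of disks]
  \label{disks}
  Let $\Omega$ be a convex polygon with at most six sides, and let $0\le s<1/\sqrt3$.
  Any finite family of open disks $B_i=B(z_i,\rho_i)$ satisfies
  \[
    \Big|\Omega\cap\bigcup_iB_i\Big|\le\sqrt3\,s\,|\Omega|+\sum_iF(s,\rho_i).
  \]
\end{theorem}

\begin{lemma}[Transplantation]
  \label{transplant}
  Let $S$ be a triangle with angle $2\phi$ at the center of a disk $B$ of radius $\rho$.
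  For $0<\theta<1$,
  \begin{equation}
    \label{sector}
    |S\cap B|\le\theta|S|+\rho^2g(\phi),\qquad g(\phi)=\phi-\arctan(\theta\tan\phi).
  \end{equation}
\end{lemma}

\begin{lemma}[One convex cell]
  \label{cell}
  Let $V$ be a convex $n$-gon, $B=B(z,\rho)$ and $0<s<1/\sqrt3$.
  Then
  \[
    \Delta(V,B,s):=F(s,\rho)+\sqrt3\,s\,|V|+\frac{n-6}3(1+s^2)\beta(s)-|V\cap B|\ge0 .
  \]
  Suppose that along a sequence $s$ stays in a compact subset of $(0,1/\sqrt3)$,
  $\rho^2-1-s^2\to0$ and $\Delta\to0$.
  Then the Hausdorff distance from $V-z$ to a suitable rotation of $R_6$ tends to zero.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{transplant}]
  Place the apex at $0$ and its bisector along the positive $x_1$-axis.
  The opposite side lies on a line $x_1=\ell+\nu x_2$ with $\ell>0$ and
  $|\nu|\tan\phi<1$.
  Its endpoints are
  \[
    a_\pm=\frac{\ell\,v_\pm}{1\mp\nu\tan\phi},\qquad v_\pm=(1,\pm\tan\phi).
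  \]
  The isosceles triangle with vertices $0,v_\pm$ contains the triangle $J^*$ with
  vertices $0$ and $(1,\pm\theta\tan\phi)$.
  Let $T$ be linear on each half-plane $\pm x_2\ge0$, with $T(1,0)=(\ell,0)$ and
  $Tv_\pm=a_\pm$.
  Then $J=T(J^*)\subset S$ is the triangle with vertices $0$ and
  $(1-\theta)(\ell,0)+\theta a_\pm$, and $|J|=\theta|S|$.
  Its angle at $0$ is
  \begin{equation}
    \label{angle}
    2\phi'=\sum_\pm\arctan\frac{\theta\tan\phi}{1\mp(1-\theta)\nu\tan\phi}
    \ge2\arctan(\theta\tan\phi).
  \end{equation}
  Indeed, $\xi\mapsto\arctan(c/\xi)$ is strictly convex on $(0,\infty)$ for $c>0$.
  In particular \eqref{angle} is strict unless $\nu=0$.

  Let $C$ be the part of $B$ inside the cone generated by $S$ and outside the cone
  generated by $J$.
  Then $|C|=\rho^2(\phi-\phi')$, and $S\cap B$ is the disjoint union of $J\cap B$ and
  $C\cap S$.
  Therefore
  \begin{equation}
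    \label{identity}
    |S\cap B|=\theta|S|+\rho^2(\phi-\phi')-|J\setminus B|-|C\setminus S| ,
  \end{equation}
  and \eqref{angle} gives \eqref{sector}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cell}]
  Take $\theta=\sqrt3\,s$.
  Since $g'(\phi)=1-\theta/(\cos^2\phi+\theta^2\sin^2\phi)$, the function $g$ extends to
  a strictly concave function on $[0,\pi/2]$ which vanishes at both endpoints.

  Moving $z$ to the nearest point of the closed polygon $V$ does not decrease
  $|V\cap B|$.
  So assume $z\in V$, and join $z$ to the vertices.
  If $z\in\partial V$, one or two of the $n$ triangles are degenerate.
  Assign to them equal angles in $(\pi/2,\pi]$ so that the $n$ angles $2\phi_j$ add up
  to $2\pi$.
  They satisfy \eqref{sector} because $g\ge0$.
  Summing \eqref{sector} and using the tangent to $g$ at $\pi/n$, we obtain
  \begin{equation}
    \label{ngon}
    \begin{aligned}
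      |V\cap B|-\theta|V|
      &\le\rho^2\sum_{j=1}^n\Big(g\Big(\frac\pi n\Big)
        +g'\Big(\frac\pi n\Big)\Big(\phi_j-\frac\pi n\Big)\Big) \\
      &=\rho^2(\pi-\theta\pi-\beta_n),\qquad
        \beta_n=n\arctan\Big(\theta\tan\frac\pi n\Big)-\theta\pi .
    \end{aligned}
  \end{equation}
  This bound can also be derived from Fejes T\'oth's moment lemma \cite{FT}.

  Here $\beta_6=\beta(s)$ and $\pi-\theta\pi-\beta_6=\pi-6\arctan s$.
  Put $y=\rho^2/(1+s^2)$.
  By \eqref{ngon} and Numerical Lemma~\ref{sides},
  \begin{equation}
    \label{quadratic}
    \Delta\ge(1+s^2)\beta(s)
    \Big((y-1)^2+\frac{n-6}3+y\Big(\frac{\beta_n}{\beta_6}-1\Big)\Big)
    \ge(1+s^2)\beta(s)P_n(y)\ge0 .
  \end{equation}

  Now take a sequence as in the statement.
  Since $y\to1$, \eqref{quadratic} and Numerical Lemma~\ref{sides} give $n=6$
  eventually.
  Strict concavity of $g$ gives $\phi_j\to\pi/6$ for every $j$.
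  Hence no triangle is degenerate, and the original center is an interior point of $V$.
  In each triangle the defect in \eqref{angle} and the last two terms in
  \eqref{identity} tend to zero.
  By compactness of $\{|\nu|\tan\phi\le1\}$, the first fact gives $\nu\to0$.
  The outer vertices of $J$ then have modulus $\ell(\sqrt{1+s^2}+o(1))$.
  Thus $|J\setminus B|\to0$ gives $\limsup\ell\le1$, and $|C\setminus S|\to0$ gives
  $\liminf\ell\ge1$.
  All six triangles therefore converge to a sector of $R_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disks}]
  The assertion is immediate for $s=0$ or for an empty family.
  Otherwise put $\Pi_i(x)=|x-z_i|^2-\rho_i^2$ and consider the power cells
  \cite{Aurenhammer}
  \[
    V_i=\{x\in\overline\Omega:\Pi_i(x)\le\Pi_j(x)\text{ for all }j\}.
  \]
  Call $i$ \emph{void} if $|V_i|=0$ or if $B_i$ repeats an earlier disk.
  The differences $\Pi_i-\Pi_j$ are affine, so the remaining cells are convex polygons
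  that tile $\Omega$.
  If $x\in V_i\cap B_j$, then $\Pi_i(x)\le\Pi_j(x)<0$ and $x\in B_i$.
  Hence $|\Omega\cap\bigcup_iB_i|$ is the sum of $|V_i\cap B_i|$ over the tiles.

  Let $n_i$ be the number of sides of a tile and $N\le6$ that of $\Omega$.
  We recall the classical bound \cite{FT}
  \begin{equation}
    \label{euler}
    \sum_{i\text{ not void}}(n_i-6)\le N-6\le0 .
  \end{equation}
  The sum of $\gamma-2\pi/3$ over the angles $\gamma$ of a convex $n$-gon is
  $(n-6)\pi/3$.
  At a vertex of the tiling that is not a vertex of $\Omega$, the angles of the tiles
  add up to $\pi$ or $2\pi$.
  There are then at least two or three of them, respectively, so their contribution is
  nonpositive.
  At a vertex of $\Omega$ with angle $\gamma$ the contribution is at most
  $\gamma-2\pi/3$.
  This proves \eqref{euler}.

  Put $\Delta_i=\Delta(V_i,B_i,s)$ for a tile and $\Delta_i=F(s,\rho_i)$ for a void
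  index.
  Summation and \eqref{euler} give
  \begin{equation}
    \label{leveldefect}
    \sqrt3\,s\,|\Omega|+\sum_iF(s,\rho_i)-\Big|\Omega\cap\bigcup_iB_i\Big|
    \ge\sum_i\Delta_i ,
  \end{equation}
  and every $\Delta_i$ is nonnegative by Lemma~\ref{cell}.
\end{proof}

\section{Integration over the levels and the main theorem}
\label{sec:levels}

We integrate Theorem~\ref{disks} over the levels below $\bar t$ and compare the
contribution of each cell with its area.
The deficit in \eqref{mean} becomes a sum of three nonnegative terms, which also control
the shape of the cells.

\begin{theorem}[Shape of the cells]
  \label{shape}
  Let $1\le p\le6$.
  For every $\varepsilon>0$ there is $\delta>0$ with the following property.
  If $\Omega$ is as in Theorem~\ref{main} and $D_p(Q)\le(1+\delta)c_p\,m(Q)^{p/2}$, then
  there are $I'\subset I$ and regular hexagons $K_i$ of area $m(Q)$, centered at $z_i$
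  for $i\in I'$, such that
  \[
    \sum_{i\in I'}|E_i\mathbin{\triangle}K_i|+\sum_{i\notin I'}|E_i|
    \le\varepsilon|\Omega| .
  \]
\end{theorem}

\begin{lemma}[Contribution of one weight]
  \label{weight}
  Let $1\le p\le6$.
  Put $s(\tau)=0$ for $\tau\le1$ and $s(\tau)=\sqrt{\tau^{2/p}-1}$ for $1<\tau<\bar t$.
  For every $w\in\R$,
  \begin{equation}
    \label{G}
    G(w):=\int_{-\infty}^{\bar t}F\big(s(\tau),(\tau-w)_+^{1/p}\big)\,d\tau
    \le\kappa Ae^{-w/\kappa},
  \end{equation}
  and the inequality is strict for $w\ne0$.
\end{lemma}
\begin{proof}
  On $(1,\bar t)$ the function $s(\tau)$ is the inverse of $t(s)$.
  Write $t=t(s)$, so that $t^a=1+s^2$ and $dt=pst\,ds/(1+s^2)$.
  For $\tau<\bar t$,
  \[
    \pi-6\arctan s(\tau)=6\int_0^{1/\sqrt3}\mathbf 1_{\{t>\tau\}}\frac{ds}{1+s^2}.
  \]
  Use this and Fubini's theorem for the first term in \eqref{F}, and substitute $\tau=t$
  in the second.
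  The result is
  \[
    G(w)=\int_0^{1/\sqrt3}\mathbf 1_{\{t>w\}}
    \Big[\frac6q\Big(1-\frac wt\Big)^q
      +p\,s\beta(s)\Big(\Big(1-\frac wt\Big)^a-1\Big)^2\Big]\,t\,ds .
  \]
  Let $\mu$ be the probability measure $\sqrt3\,t\,ds/h$ on $(0,1/\sqrt3)$.
  Numerical Lemma~\ref{scalar} gives $s\beta(s)<1/20$.
  Since $6h/(q\sqrt3)=\kappa A$ and $pq=p+2$,
  \begin{equation}
    \label{Phi}
    G(w)\le\kappa A\int\Phi\Big(\frac wt\Big)d\mu,\qquad
    \Phi(v)=
    \begin{cases}
      (1-v)^q+\dfrac{p+2}{120}\big((1-v)^a-1\big)^2, & v<1, \\[4pt]
      0, & v\ge1 .
    \end{cases}
  \end{equation}
  Note that $\int t^{-1}d\mu=1/h$ and $1/\kappa=q/h$.
  At $w=0$, \eqref{Phi} gives \eqref{G}.

  \medskip\noindent\emph{The range $w>0$.}
  Hoeffding's lemma \cite{Hoeffding} states that
  $\int e^X\,d\mu\le\exp(\int X\,d\mu+L^2/8)$ if $X$ takes its values in an interval of
  length $L$.
  Apply it to $X=-qw/t$, with $L=qw(\bar t-1)/\bar t$.
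  By \eqref{positive} and $t<\bar t$,
  \[
    \int\Phi\Big(\frac wt\Big)d\mu<e^{-L^2/8}\int e^{-qw/t}\,d\mu\le e^{-qw/h}.
  \]

  \medskip\noindent\emph{The range $w<0$.}
  Put $Z=h/t$ and $\Psi(y)=\int\Phi(-yZ)\,d\mu$ for $y\ge0$.
  Since $\int Z\,d\mu=1$ and $Z\le h$, we have $\Psi(0)=1$, $\Psi'(0)=q$ and
  $\int Z^2\,d\mu\le h$.
  By \eqref{negative} and $1+yZ\le e^{hy}$,
  \[
    \Psi''(y)\le\frac{21}{20}\,qah\,e^{2(a-1)_+hy}.
  \]
  The number $h$ increases with $p$.
  It equals $10/9$ at $p=2$ and $1+\frac13+\frac1{15}+\frac1{189}<\frac{10}7$ at $p=6$.
  Hence
  \[
    2(a-1)_+h\le\frac{20}9(a-1)_+\le q,\qquad
    \frac{21}{20}h<\frac32\le1+\frac p2=\frac qa .
  \]
  Thus $\Psi''(y)<q^2e^{qy}$, and $\Psi(y)<e^{qy}$ for $y>0$.
  Take $y=-w/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Since $D_p(Q)>0$, we may assume that $D_p(Q)$ and $H(Q)$ are finite.
  Dilate so that $m(Q)=A$.
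  By \eqref{mean} and \eqref{M}, we must show that $D_p(Q)\ge M$.
  Put
  \[
    w_i=\kappa\log\frac A{|E_i|},\qquad f_i(x)=|x-z_i|^p+w_i,\qquad
    f=\min\Big\{\bar t,\ \inf_{i\in I}f_i\Big\}.
  \]
  The weights are bounded below and $\sum_i|E_i|w_i=0$, so
  \[
    |\Omega|D_p(Q)=\sum_i\int_{E_i}f_i\,dx
    =\sum_i\int_{E_i}(f_i-f)\,dx+\bar t\,|\Omega|
    -\int_{-\infty}^{\bar t}\big|\Omega\cap\{f<\tau\}\big|\,d\tau .
  \]
  For $\tau<\bar t$ the set $\{f<\tau\}$ is the union of the open disks with centers
  $z_i$ and radii $\rho_i(\tau)=(\tau-w_i)_+^{1/p}$.
  A positive radius requires $|E_i|>Ae^{-\bar t/\kappa}$, so only finitely many disks
  occur.
  Theorem~\ref{disks} gives
  \[
    d(\tau):=\sqrt3\,s(\tau)|\Omega|+\sum_iF\big(s(\tau),\rho_i(\tau)\big)
    -\big|\Omega\cap\{f<\tau\}\big|\ge0 .
  \]
  Integration by parts gives $\bar t-\sqrt3\int_1^{\bar t}s(\tau)\,d\tau=h=M+\kappa$.
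  Consequently
  \begin{equation}
    \label{deficit}
    |\Omega|\big(D_p(Q)-M\big)
    =\sum_i\int_{E_i}(f_i-f)\,dx+\int_{-\infty}^{\bar t}d(\tau)\,d\tau
    +\sum_i\big(\kappa|E_i|-G(w_i)\big).
  \end{equation}
  Since $|E_i|=Ae^{-w_i/\kappa}$, Lemma~\ref{weight} shows that each term of the last
  sum is nonnegative.
  This proves \eqref{mainineq}.

  In the case of equality every $w_i$ is zero, and $d(\tau)=0$ for some
  $\tau\in(1,\bar t)$.
  At this level $\rho_i^2=1+s(\tau)^2$, and $\Delta_i=0$ for all $i$ by
  \eqref{leveldefect}.
  Thus no index is void.
  Lemma~\ref{cell}, applied to a constant sequence, shows that each $V_i$ is a regular
  hexagon centered at $z_i$.
  A straight angle is not a sum of angles $2\pi/3$, and an angle of $\Omega$ has room for
  only one of them.
  Hence a single tile contains $\partial\Omega$, and by convexity this tile is
  $\overline\Omega$.
  The converse is the definition of $c_p$.
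\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  Theorem~\ref{main} and Lemma~\ref{periodic} give $b_p=c_p$.
  If $\sum_i|E_i|^\alpha<\infty$, Jensen's inequality gives $m(Q)>0$ and
  $\sum_i|E_i|^\alpha\ge|\Omega|\,m(Q)^{\alpha-1}$.
  Together with \eqref{mean} this proves \eqref{location}.
  The minimizing $m$ in \eqref{location} tends to zero with $\delta$.
  A honeycomb with cells of area $m$ cuts $\Omega$ into $(1+o(1))|\Omega|/m$ pieces, and
  each piece costs at most $c_pm^{1+p/2}+\delta m^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shape}]
  It suffices to consider a sequence of pairs $(\Omega,Q)$ with $m(Q)=A$ and
  $D_p(Q)\to M$, and to obtain the bound $o(|\Omega|)$.
  Each of the three terms on the right of \eqref{deficit} is $o(|\Omega|)$.
  Choose $\tau$ in the middle third of $(1,\bar t)$ with $d(\tau)=o(|\Omega|)$, and form
  the power cells $V_i$ at this level.
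  Then $\sum_i\Delta_i=o(|\Omega|)$ by \eqref{leveldefect}.

  The function $G$ is continuous, vanishes for $w\ge\bar t$ and grows polynomially as
  $w\to-\infty$.
  By Lemma~\ref{weight}, $1-G(w)e^{w/\kappa}/(\kappa A)$ has a positive lower bound on
  $\{|w|\ge\eta\}$ for each $\eta>0$.
  Put
  \[
    I'=\{i\in I:|w_i|\le\eta,\ \Delta_i\le\eta\},
  \]
  where $\eta\to0$ along the sequence.
  If $\eta$ tends to zero slowly enough, the cells with $|w_i|>\eta$ have total area
  $o(|\Omega|)$.
  The other cells outside $I'$ have bounded areas, and their number is $o(|\Omega|)$.
  Thus $\sum_{i\notin I'}|E_i|=o(|\Omega|)$.

  For $i\in I'$ we have $\rho_i^2=1+s(\tau)^2+o(1)$, so eventually $F(s(\tau),\rho_i)>\eta$
  and $i$ is not void.
  Uniformly on $I'$, $|E_i|=A+o(1)$, and by Lemma~\ref{cell} the cell $V_i$ is within
  Hausdorff distance $o(1)$ of a regular hexagon $K_i$ of area $A$ centered at $z_i$.
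  Hence
  \begin{equation}
    \label{tiles}
    \sum_{i\in I'}|V_i|=(1-o(1))|\Omega|,\qquad
    \sum_{i\in I'}|V_i\mathbin{\triangle}K_i|=o(|\Omega|).
  \end{equation}

  Fix $0<\sigma<1$ and put $V_j'=\sigma z_j+(1-\sigma)V_j$.
  For distinct $i,j\in I'$ we have $|z_i-z_j|\ge2-o(1)$.
  The affine function $\Pi_i-\Pi_j$ is nonnegative on $V_j$ and eventually at least $3$
  at $z_j$, hence at least $3\sigma$ on $V_j'$.
  Therefore $|x-z_i|^2\ge|x-z_j|^2+2\sigma$ and $|x-z_j|\le2$ on $V_j'$.
  It follows that eventually $f_i-f\ge f_i-f_j\ge c$ on $V_j'$, where $c>0$ depends only
  on $p$ and $\sigma$.
  By the first term in \eqref{deficit}, the sets $E_i\cap V_j'$ with distinct
  $i,j\in I'$ have total area $o(|\Omega|)$.
  With \eqref{tiles} this gives
  \[
    \sum_{j\in I'}|E_j\cap V_j|\ge\big((1-\sigma)^2-o(1)\big)|\Omega| .
  \]
  Since $\sigma$ is arbitrary, $\sum_{j\in I'}|E_j\mathbin{\triangle}V_j|=o(|\Omega|)$.
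  The second relation in \eqref{tiles} completes the proof.
\end{proof}

\appendix
\section{Elementary numerical estimates}
\label{app}

Two lemmas control the dependence on the number of sides and on the weight.

\begin{numericallemma}[Number of sides]
  \label{sides}
  Put $r_n=4\sin^2(\pi/n)$ for $3\le n\le6$, $r_n=3\tan^2(\pi/n)$ for $n\ge6$, and
  \[
    P_n(y)=y^2-(3-r_n)y+\frac{n-3}3 .
  \]
  For $0<\theta<1$ the numbers in \eqref{ngon} satisfy $\beta_n\ge r_n\beta_6$.
  Every $P_n$ is nonnegative on $\R$, and $\inf\{P_n(y):n\ne6,\ y\ge1/2\}>0$.
\end{numericallemma}

\begin{numericallemma}[Bounds for $\beta$ and $\Phi$]
  \label{scalar}
  For $0\le s\le1/\sqrt3$ one has $s\beta(s)<1/20$.
  For $1\le p\le6$ the function in \eqref{Phi} satisfies
  \begin{align}
    \Phi(v)&\le\exp\Big(-qv-\frac{q^2(\bar t-1)^2}8v^2\Big) && (v\ge0),
      \label{positive} \\
    \Phi''(v)&\le\frac{21}{20}\,qa\,(1-v)^{2(a-1)_+} && (v\le0).
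      \label{negative}
  \end{align}
\end{numericallemma}

\begin{proof}[Proof of Numerical Lemma~\ref{sides}]
  Differentiating $\arctan(\theta\tan\phi)-\theta\phi$ gives
  \[
    \beta_n=\pi\int_0^1k\Big(\frac{\pi u}n\Big)du,\qquad
    k(\phi)=\frac{\theta(1-\theta^2)\sin^2\phi}{\cos^2\phi+\theta^2\sin^2\phi}.
  \]
  On $(0,\pi/2)$ the quotient $k/\sin^2$ increases and $k/\tan^2$ decreases.
  Hence, for $0<u\le1$,
  \[
    \frac{k(\pi u/n)}{k(\pi u/6)}\ge
    \begin{cases}
      \sin^2(\pi u/n)/\sin^2(\pi u/6), & n\le6, \\
      \tan^2(\pi u/n)/\tan^2(\pi u/6), & n\ge6 .
    \end{cases}
  \]
  Both ratios are nonincreasing in $u$, because $x\cot x$ decreases and $x/\sin2x$
  increases on $(0,\pi/2)$.
  Their value at $u=1$ is $r_n$, so $\beta_n\ge r_n\beta_6$.

  We have $P_3(y)=y^2$ and $P_6(y)=(y-1)^2$.
  For the other $n$, four times the minimum of $P_n$ is $4(n-3)/3-(3-r_n)^2$.
  The values $r_4=2$, $r_5=(5-\sqrt5)/2$ and the bounds $\tan(\pi/7)>0.48$,
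  $\tan(\pi/8)>0.41$, $\tan(\pi/9)>1/3$ give
  \[
    \begin{array}{c|cccccc}
      n & 4 & 5 & 7 & 8 & 9 & \ge10 \\ \hline
      (3-r_n)^2\le{} & 1 & 2.62 & 5.331 & 6.25 & 7.12 & 9 \\
      4(n-3)/3\ge{} & 4/3 & 8/3 & 16/3 & 20/3 & 8 & 28/3
    \end{array}
  \]
  and in every column the lower entry is the larger one.
\end{proof}

\begin{proof}[Proof of Numerical Lemma~\ref{scalar}]
  For $0\le s\le1/\sqrt3$ we have $\arctan s\le s-s^3/3+s^5/5\le s-4s^3/15$.
  Since $6-\sqrt3\,\pi<0.56$,
  \[
    s\beta(s)\le0.56s^2-1.6s^4\le0.049 .
  \]

  Write $\lambda=(p+2)/120$ and $u=1-v$.
  For $v\le0$,
  \[
    \Phi''(v)=qa\,u^{a-1}+\lambda\big(2a^2u^{2a-2}+2a(a-1)(u^a-1)u^{a-2}\big)
    \le(qa+3\lambda a^2)\,u^{2(a-1)_+},
  \]
  because $u\ge1$ and $2(a-1)\le a$.
  Since $3\lambda a^2=qa/20$, this is \eqref{negative}.

  In \eqref{positive} it suffices to take $0<v<1$.
  Put $c=q(\bar t-1)^2/8$.
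  The quotient $(\bar t-1)/p$ increases with $p$, and hence so do
  \[
    c=\frac{p(p+2)}8\Big(\frac{\bar t-1}p\Big)^2,\qquad
    ac=\frac{p+2}4\Big(\frac{\bar t-1}p\Big)^2 .
  \]
  At $p=2$ both equal $1/36$.
  At $p=6$ we have $c=(37/27)^2/6<0.32$ and $ac<0.11$.
  The right side of \eqref{positive} is $y^q$, where
  $y=e^{-v-cv^2}\ge e^{-v}(1-cv^2)$.
  From $1-(1-v)e^v\ge v^2/2+v^3/3$ we obtain
  \[
    y-u\ge e^{-v}v^2\Big(\frac12-c+\frac v3\Big)>0,\qquad
    y^q-u^q\ge y^a(y-u)\ge e^{-(q+ac)v}v^2\Big(\frac12-c+\frac v3\Big).
  \]
  It remains to prove
  \begin{equation}
    \label{last}
    \lambda\Big(\frac{1-(1-v)^a}v\Big)^2e^{(q+ac)v}\le\frac12-c+\frac v3 .
  \end{equation}
  In each range we bound the left side by a convex function of $v$ and compare at $v=0$
  and $v=1$.
  We also use that $(p+2)e^{2/p}$ is convex in $p>0$.

  \medskip\noindent\emph{The range $2\le p\le6$.}
  Here $1-(1-v)^a\le v$, so the left side of \eqref{last} is at most
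  $\lambda e^{(q+ac)v}$.
  Since $(p+2)e^{2/p}\le\max\{4e,8e^{1/3}\}<12$,
  \[
    \lambda\le\frac1{15}<0.18<\frac12-c,\qquad
    \lambda e^{q+ac}<\frac{e^{1.11}}{10}<0.31<\frac56-c .
  \]

  \medskip\noindent\emph{The range $1\le p\le2$.}
  Here $1-(1-v)^a\le v(2-v)\le2ve^{-v/2}$, so the left side of \eqref{last} is at most
  $4\lambda e^{(a+ac)v}$.
  Since $(p+2)e^{2/p}\le\max\{3e^2,4e\}=3e^2$,
  \[
    4\lambda\le\frac2{15}<\frac{17}{36}\le\frac12-c,\qquad
    4\lambda e^{a+ac}\le\frac{e^{2+1/36}}{10}<0.77<\frac{29}{36}\le\frac56-c .\qedhere
  \]
\end{proof}

\end{document}
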